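\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}

\title[Betti numbers of fewnomial hypersurfaces]{Betti number bounds for
fewnomial hypersurfaces via exponents in general position}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Bihan--Sottile bound for the total Betti number
of a fewnomial hypersurface in $\R^N_>$, using ordinary Morse theory on
$\R^n$. The proof also covers singular hypersurfaces and removes the
exponential dependence on the dimension.
\end{abstract}
\maketitle

A basic discovery of A.~Khovanskii~\cite{Kh91} is that a polynomial with few
terms has a topologically simple zero set in the positive orthant, whatever
its degree. Fix positive integers $N\geq n$ and $l$. Let $X\subset\R^N_>$ be
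the zero set of a real polynomial with $n{+}l{+}1$ monomials whose exponents
span an affine space of dimension $n$. Write $b_*(X)$ for the total dimension
of the singular homology of $X$ over a field. For $X$ smooth and $N=n$,
Khovanskii's estimate is
$b_*(X)\leq(2n^2-n+1)^{n+l}(2n)^{n-1}2^{\binom{n+l}{2}}$.

Estimates of this kind are obtained by reducing topology to a count of
solutions. Let $\Xi_{n,k}$ be the largest number of nondegenerate positive
solutions of $n$ polynomial equations in $n$ variables that involve
$n{+}k{+}1$ monomials in all. Here and below, exponents may be real vectors.
F.~Bihan and F.~Sottile~\cite{BS07} proved that
\begin{equation}\label{eq:count}
  \Xi_{n,k}\ <\ \frac{e^2+3}{4}\,2^{\binom{k}{2}}n^k\,.
\end{equation}
(For $k=0$, a monomial change of variables makes the system linear, so
$\Xi_{n,0}=1$.) In a second paper~\cite{BS09}, they deduced
from~\eqref{eq:count} that a smooth $X$ satisfies
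\begin{equation}\label{eq:BS}
  b_*(X)\ <\ \frac{e^2+3}{4}\,2^{\binom{l}{2}}
  \sum_{i=0}^n\binom{n}{i}i^l\,.
\end{equation}
Their proof cuts $X$ down to a manifold with corners by a large simplex in
logarithmic coordinates, and applies the stratified Morse theory of M.~Goresky
and R.~MacPherson~\cite{GM88}. It counts critical points face by face, and it
uses normal Morse data to discard those on one facet. K.~Rusek, J.~Shakalli,
and Sottile~\cite{RSS} later carried this argument over to dense fewnomials.

More is known about connected components. Following an approach of
J.~Forsg{\aa}rd, M.~Nisse, and J.~M.~Rojas~\cite{FNR}, Bihan, T.~Humbert, and
S.~Tavenas~\cite{BHT} showed that a smooth $X$ has at most
$8\cdot2^{\binom{l-1}{2}}(n+1)^{l-1}$ components. They use patchworking and
the discriminants of the faces of the Newton polytope.

We prove~\eqref{eq:BS} by an argument in which no faces or strata appear. It
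gives a smaller bound.

\begin{theorem}\label{Th:main}
Let $X\subset\R^N_>$ be the zero set, smooth or not, of a real polynomial with
$n{+}l{+}1$ monomials whose exponents span an affine space of dimension $n$.
Then
\begin{equation}\label{eq:new}
  b_*(X)\ \leq\ 1+2\,\Xi_{n,l-1}\ <\
  1+\frac{e^2+3}{2}\,2^{\binom{l-1}{2}}n^{l-1}\,,
\end{equation}
and $X$ satisfies~\eqref{eq:BS}.
\end{theorem}

For fixed $l$, the bound~\eqref{eq:BS} has order $2^nn^l$, while~\eqref{eq:new}
has order $n^{l-1}$. The latter is also smaller than the bound for components
quoted above. To our knowledge it is new.

The proof runs as follows. By the Mayer--Vietoris sequence, it is enough to
study the set where a polynomial is nonnegative. After division by a positive
term, this is a sublevel set of a function $g$ with one term fewer, and
so~\eqref{eq:count} bounds the number of critical points of $g$. If the
exponents are in general position, then $g$ has no critical points at
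infinity, and the usual Morse inequalities apply. Bernoulli's inequality shows
how to move the exponents into general position without losing any homology.

As in~\cite{BS09}, we take the count~\eqref{eq:count} as known. We use no
result of~\cite{BS09}. Section~1 treats exponents in general position, and
Section~2 reduces Theorem~\ref{Th:main} to that case.

%
%
\section{Morse theory for an exponential sum}

We recall the Morse inequality that we need. Let $g\colon\R^n\to\R$ be a
smooth function with $\nu<\infty$ critical points, all nondegenerate, and let
$a$ be a regular value. Assume the Palais--Smale condition:
\begin{equation}\label{eq:PS}
  \begin{gathered}
  \text{if $g(z_k)\geq a$ for all $k$ and $\nabla g(z_k)\to0$,}\\
  \text{then $(z_k)$ has a convergent subsequence.}
  \end{gathered}
\end{equation}
Then $\dim H_*(\{g\leq b\},\{g\leq a\})\leq\nu$ for every regular value $b>a$;
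see~\cite{Pa63} or~\cite[Ch.~I, \S4]{Ch93}. The proof is that of the compact
case~\cite[\S3]{Mi63}. Compactness serves there only to keep trajectories of
$\nabla g/\|\nabla g\|^2$ from escaping to infinity in finite time, and
by~\eqref{eq:PS} this field is bounded on $\{g\geq a\}$ outside any
neighborhood of the critical points.

Every compact set lies in some $\{g\leq b\}$, so letting $b\to\infty$ gives
$\dim H_*(\R^n,\{g\leq a\})\leq\nu$. The exact sequence of this pair yields
\begin{equation}\label{eq:Morse}
  b_*(\{g\leq a\})\ \leq\ 1+\nu\,.
\end{equation}

The substitution $x_j=e^{z_j}$ identifies $\R^n_>$ with $\R^n$ and turns a
polynomial into an \emph{exponential sum}
\begin{equation}\label{eq:phi}
  \varphi(z)\ =\ \sum_{i=0}^{n+l}c_i\,e^{z\cdot\alpha_i}\,,
  \qquad c_i\in\R\setminus\{0\},\quad\alpha_i\in\R^n\,.
\end{equation}
Put $P(\varphi):=\{z\in\R^n:\varphi(z)\geq0\}$. The exponents $\alpha_i$ are
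\emph{in general position} if every $n{+}1$ of them are affinely independent.

\begin{proposition}\label{prop:general}
Fix exponents $\alpha_0,\dotsc,\alpha_{n+l}$ in general position. For a dense
set of coefficient vectors $(c_0,\dotsc,c_{n+l})$, we have
$b_*(P(\varphi))\leq1+\Xi_{n,l-1}$.
\end{proposition}

\begin{proof}
Fix the signs of the coefficients. If all are negative, then $P(\varphi)$ is
empty. Otherwise, renumber so that $c_0>0$, and divide by $e^{z\cdot\alpha_0}$
so that $\alpha_0=0$. Then $P(\varphi)=\{g\leq c_0\}$, where
\[
  g\ :=\ -\sum_{i=1}^{n+l}c_i\,e^{z\cdot\alpha_i}\,,
  \qquad
  \nabla g\ =\ -\sum_{i=1}^{n+l}c_i\,e^{z\cdot\alpha_i}\,\alpha_i\,.
\]
Since the $\alpha_i$ span $\R^n$, the map
$(z,c_1,\dotsc,c_{n+l})\mapsto\nabla g(z)$ is a submersion. By Sard's theorem,
for almost all $(c_1,\dotsc,c_{n+l})$ every solution of $\nabla g=0$ is
nondegenerate. This system involves only $n{+}l$ exponentials, so $g$ has at
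most $\Xi_{n,l-1}$ critical points. In particular, all but finitely many $c_0$
are regular values. By~\eqref{eq:Morse}, it remains to check~\eqref{eq:PS} for
$a=c_0$.

Suppose that $g(z_k)\geq c_0$ and $\nabla g(z_k)\to0$. Put
$\mu_k:=\max_{i\geq1}e^{z_k\cdot\alpha_i}$. These numbers are bounded away
from zero, because $g(z_k)\geq c_0>0$. Pass to a subsequence along which
$e^{z_k\cdot\alpha_i}/\mu_k$ has a limit $y_i$ for each $i\geq1$. Then
$\max_iy_i=1$, and $\nabla g(z_k)/\mu_k\to0$ gives
\[
  \sum_{i=1}^{n+l}c_i\,y_i\,\alpha_i\ =\ 0\,.
\]
As $\alpha_0=0$, every $n$ of the vectors $\alpha_1,\dotsc,\alpha_{n+l}$ are
linearly independent. Hence $I:=\{i:y_i>0\}$ has at least $n{+}1$ elements. By
general position again, the differences $\alpha_i-\alpha_j$ with $i,j\in I$
span $\R^n$. For these pairs,
$z_k\cdot(\alpha_i-\alpha_j)\to\log(y_i/y_j)$, so $z_k$ converges.
\end{proof}

\begin{example}\label{ex:parabola}
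The set where $2-3x+x^2-y\geq0$ in $\R^2_>$ has two components, although
$g=3x-x^2+y$ has no critical points. Three of the exponents are collinear, and
in logarithmic coordinates~\eqref{eq:PS} fails along $x=3/2$, $y\to0$.
Replacing $-3x$ by $-3xy^s$, with $s\neq0$ small, puts the exponents in
general position. If $s>0$, the two components merge near $y=0$. If $s<0$, the
line $x=3/2$ still separates them. Thus the exponents should be moved in a
direction that lowers the function at infinity.
\end{example}

%
%
\section{Proof of Theorem~\ref{Th:main}}

Pass to logarithmic coordinates and divide the defining equation of $X$ by one
of its terms. After a linear change of coordinates it depends on only $n$
variables. Hence $X$ is homeomorphic to $Z\times\R^{N-n}$, where
$Z\subset\R^n$ is the zero set of a sum~\eqref{eq:phi} whose exponents
affinely span $\R^n$.

We need two standard facts about the closed sets $P(\varphi)$ and
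$P(-\varphi)$: each is a retract of an open neighborhood, and together they
have a Mayer--Vietoris sequence. When $0$ is a regular value of $\varphi$,
both facts come from a tubular neighborhood of $Z$. In general they hold
because finitely many closed semianalytic subsets of $\R^n$ are always
subcomplexes of a common locally finite triangulation~\cite{Lo64}.

\begin{theorem}\label{Th:side}
Every exponential sum~\eqref{eq:phi} whose exponents affinely span $\R^n$
satisfies $b_*(P(\varphi))\leq1+\Xi_{n,l-1}$.
\end{theorem}

\begin{proof}[Proof of Theorem~$\ref{Th:main}$]
The sets $P(\varphi)$ and $P(-\varphi)$ have intersection $Z$ and union
$\R^n$, which is contractible. The Mayer--Vietoris sequence and
Theorem~\ref{Th:side} give
\[
  b_*(X)\ =\ b_*(Z)\ =\ b_*(P(\varphi))+b_*(P(-\varphi))-1
  \ \leq\ 1+2\,\Xi_{n,l-1}\,.
\]
With~\eqref{eq:count}, this proves~\eqref{eq:new}.

To obtain~\eqref{eq:BS}, put $B:=\frac{e^2+3}{4}2^{\binom{l}{2}}$. If
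$n\geq2$, then $2n^{l-1}\leq n^l$, so~\eqref{eq:new} gives
$b_*(X)<1+Bn^l<Bn+Bn^l$. The last two summands are the terms $i=1$ and $i=n$
of~\eqref{eq:BS}. If $n=1$, then the right side of~\eqref{eq:BS} is $B$, and
by Descartes's rule of signs $Z$ has at most
$l+1\leq2\cdot2^{\binom{l}{2}}<B$ points.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{Th:side}$]
Take $r$ linearly independent homology classes of $P(\varphi)$, represented by
cycles in a compact set $K\subset P(\varphi)$. Let $U$ be an open neighborhood
of $P(\varphi)$ that retracts onto it. The cycles remain independent in the
homology of $U$, and hence in that of every set between $K$ and $U$. To show
that $r\leq1+\Xi_{n,l-1}$, it therefore suffices to find a sum $\psi$ covered
by Proposition~\ref{prop:general} with
\begin{equation}\label{eq:sandwich}
  K\ \subset\ P(\psi)\ \subset\ U\,.
\end{equation}

Multiply $\varphi$ by an exponential so that the origin is interior to the
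convex hull of the exponents. Then there is a $\rho>0$ with
\begin{equation}\label{eq:growth}
  \max_i\ z\cdot\alpha_i\ \geq\ 2\rho\|z\|
  \qquad\text{for all }z\in\R^n\,.
\end{equation}
Write $\varphi=\sum_i\sigma_ie^{u_i}$, where $\sigma_i=\pm1$ and
$u_i(z):=z\cdot\alpha_i+\log|c_i|$. Choose $R$ so that $u_i<R$ on $K$ for all
$i$. Let $V$ be the set of affine functions $v(z)=z\cdot\beta+\gamma$ such
that
\[
  \|\beta\|<\rho\,,\qquad\gamma<R+1\,,\qquad\text{and}\qquad
  v>R\ \text{ on }K\,.
\]
This set is open, and it contains the constant $R+\frac12$. For $0<\delta<1$
and $v_0,\dotsc,v_{n+l}\in V$, define
\[
  \psi\ :=\ \sum_{i=0}^{n+l}\sigma_i\,e^{\,u_i+\sigma_i\delta(v_i-u_i)}\,.
\]
On $K$ we have $v_i>u_i$, so each term of $\psi$, whatever its sign, exceeds
the corresponding term of $\varphi$. Thus $K\subset P(\psi)$.

For the other inclusion, we use Bernoulli's inequality in the form
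\[
  \sigma e^{\sigma\delta t}\ \leq\ \sigma+\delta(e^t-1)
  \qquad\text{for }\sigma=\pm1\text{ and }t\in\R\,.
\]
(For $\sigma=1$ this is convexity of the exponential. For $\sigma=-1$ it
follows from $e^{-\delta t}\geq1-\delta t$ and $t\leq e^t-1$.) Set
$t=v_i-u_i$, multiply by $e^{u_i}$, and sum over $i$. Since
$v_i(z)\leq\rho\|z\|+R+1$, we get
\[
  \psi\ \leq\ \varphi+\delta w\,,
  \qquad\text{where}\quad
  w(z)\ :=\ \sum_{i=0}^{n+l}\bigl(e^{\rho\|z\|+R+1}-e^{u_i(z)}\bigr)\,.
\]
The function $w$ depends neither on $\delta$ nor on the $v_i$, and
by~\eqref{eq:growth} it is negative when $\|z\|$ is large. So
$\{w\geq0\}\setminus U$ is compact. As $\varphi<0$ outside $U$, we may fix
$\delta$ so small that $\varphi+\delta w<0$ on this compact set. On the rest
of $\R^n\setminus U$, both $\varphi$ and $w$ are negative. Hence $\psi<0$
outside $U$, and~\eqref{eq:sandwich} holds for every choice of the $v_i$ in
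$V$.

As $v_i$ runs over $V$, the affine function $u_i+\sigma_i\delta(v_i-u_i)$ runs
over a nonempty open set. Thus the exponents and coefficients of $\psi$ fill a
nonempty open set. Within it, choose first exponents in general position, and
then coefficients as in Proposition~\ref{prop:general}. This gives the
required $\psi$.
\end{proof}

Several of these ideas have earlier sources. Building affine space from a
level set of a function whose gradient stays away from zero at infinity is the
method of S.~A.~Broughton~\cite{Br88} for tame complex polynomials. Deforming
the coefficients along a path and counting the singular members, which lowers
$l$ by one, is the method of~\cite{FNR,BHT}; our path simply increases $c_0$.
That nothing changes at infinity when the exponents on each proper face of the
Newton polytope are affinely independent appears in work of Rojas and
Rusek~\cite{RR}. Real exponents are perturbed into general position
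in~\cite{BS07}, where any small perturbation will do because only
nondegenerate solutions must be preserved. Finally, trapping a convenient set
between two others in order to compare homology is a step in~\cite{BS09}. What
we add is the one-sided perturbation $\psi$, which makes general position
available for bounding Betti numbers.

\end{document}
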